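\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{First passage times determine a fluctuating environment:
superstatistical Fokker-Planck models without separation of time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a superstatistical Fokker-Planck model, each moment of the first passage
time (FPT) fixes one moment of the random intensive parameter, provided that
this parameter is frozen during the passage. Here we let it be a stochastic
process with no assumed time scale. We prove that successive FPTs in a single
domain determine the whole law of this process, including all its multitime
statistics. This holds for any dynamics with detailed balance started from
local equilibrium. It also holds for Brownian particles started at suitable
fixed points, if exit points are recorded, and in a ball an explicit inversion
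formula allows for a harmonic force of any strength. In these cases
superstatistics is exact if and only if the passages are exchangeable. For
arbitrary operators and stationary environments, the superstatistical moment
relations become upper bounds that only frozen environments attain. For a
frozen environment, the mean FPT under an outward force determines the
distribution of the parameter even when its moments do not.
\end{abstract}

\maketitle

\section{Introduction}

Superstatistics describes a nonequilibrium system as a mixture of local
equilibria, labeled by an intensive parameter $\beta$ that is set by the
environment \cite{beckcohen}. Gamma, inverse Gamma and lognormal distributions
of $\beta$ are the usual choices \cite{tres}. The description requires $\beta$
to change slowly. When it does not, one is led to diffusing-diffusivity models,
where $\beta(t)$ is a stochastic process \cite{slater,seno}.

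Budini and C\'aceres proposed to probe the environment through the first
passage time (FPT) \cite{budini}. Taking $\beta$ constant during each passage,
they showed that the $n$th moment of the FPT is proportional to
$\langle\beta^{n}\rangle$. They also found that these moments appear in the
expansion of the mean FPT in powers of an external force. The correspondence
presupposes the separation of time scales that one would like to test, and it
gives no information on the dynamics of the environment.

For a time-dependent $\beta$, the direct problem has been solved by
subordination. The FPT density follows from the Laplace transform of the
integrated diffusivity, which is known for several models
\cite{jain,lanoiselee,sposini,grebenkov}, including heavy-tailed ones
\cite{levit}. Work on the inverse problem has dealt with static unknowns, such
as the coefficients of a diffusion \cite{bal}, a mixing distribution
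\cite{teicher,belomestny}, or the distribution of $\beta$ behind measured
kinetic energies \cite{davis}. The closest dynamical results belong to the
theory of random sampling. A process can be recovered from its values at
Poisson times \cite{kingman}, and a doubly stochastic Poisson process
determines the law of its rate \cite{kallenberg}. Other renewal sampling
schemes may fail to determine even the power spectrum \cite{shapiro}, and
passage times from a fixed point or from equilibrium are not exponentially
distributed.

The main goal of this paper is to extend the correspondence of
Ref.~\cite{budini} from the moments of a frozen parameter to the full law of a
fluctuating one. We assume no separation of time scales, stationarity, Markov
property or finite moments. As a consequence we obtain necessary and sufficient
conditions for the validity of superstatistics. We also find what becomes of
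the moment relations when the environment is not frozen.

In Sec.~II we define the model and state three results. In Sec.~III we work out
explicit formulas for a Brownian particle. Sec.~IV contains the conclusions.
The proofs are given in the Appendixes.

\section{Fluctuating environment and first passage time statistics}

Let $\mathcal{D}$ be a bounded domain with a smooth frontier. For each
realization of the environment, the probability density of the system obeys
\begin{equation}
\frac{\partial P_{t}}{\partial t}=\left[\varepsilon\mathbb{L}_{f}
+\beta(t)^{-1}\mathbb{L}_{0}\right]P_{t}.  \label{FP}
\end{equation}
Here $\mathbb{L}_{0}$ is a uniformly elliptic Fokker-Planck operator whose
coefficients are smooth up to the frontier. The adjoint
$\mathbb{L}_{f}^{\dagger}=\mathbf{F}\cdot\nabla$ describes an external force of
strength $\varepsilon$. Brackets denote the average over both the environment
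and the thermal noise.

The process $1/\beta(t)$ is independent of the thermal noise. We only require
it to be right continuous, nonnegative, and positive for almost all $t$, and
the clock
\begin{equation}
A(t)=\int_{0}^{t}\frac{dt^{\prime}}{\beta(t^{\prime})}  \label{clock}
\end{equation}
to be finite, with $A(\infty)=\infty$. Its inverse is denoted by $B(v)$. The
environment is \textit{frozen} if, with probability one, $\beta(t)=\beta(0)$
for all $t$. This is the superstatistical model, and we then write $p(\beta)$
for the distribution of $\beta$.

Let $\sigma$ be the FPT of the reference dynamics, $\beta=1$ and
$\varepsilon=0$. We call $g(v)$ its density and $S_{0}(v)$ its survival
probability. For $\varepsilon=0$, the system is the reference one read at time
$A(t)$ \cite{seno,lanoiselee}. Its FPT is therefore $T=B(\sigma)$. In a frozen
environment $T=\beta\sigma$, which gives the relation of Ref.~\cite{budini},
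\begin{equation}
\langle T^{n}\rangle=\langle\beta^{n}\rangle\langle\sigma^{n}\rangle.
\label{BC}
\end{equation}

Agreement of one FPT distribution with Eq.~(\ref{BC}), for some $p(\beta)$,
does not show that the environment is frozen. For example, start the system
from its quasistationary distribution, so that $\sigma$ is exponential with
some rate $\lambda$. Let $\beta(t)$ be a stationary two-state Markov process.
Its generator minus $\lambda/\beta$ is self-adjoint with respect to the
stationary weights. Hence the survival probability
$\langle e^{-\lambda A(t)}\rangle$ is a positive mixture of two exponentials.
For any switching rates, it coincides with that of a frozen model with a
fictitious $p(\beta)$. This ambiguity is familiar in rate processes with
dynamical disorder \cite{zwanzig}.

\subsection*{Successive passages}

To remove the ambiguity, we start a new run as soon as the previous one ends,
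with the same initial condition. For a tracked particle this amounts to moving
the domain, together with the center of the force. The durations of the runs
are $T_{1},T_{2},\ldots$, and $t_{n}=T_{1}+\cdots+T_{n}$. Without a force,
\begin{equation}
t_{n}=B(\sigma_{1}+\cdots+\sigma_{n}),  \label{epochs}
\end{equation}
where the $\sigma_{i}$ are independent, unobserved copies of $\sigma$. The
sequence of data collected in the runs is called the \textit{record}. We
consider three arrangements, each with one fixed domain.

(a) The operator $\mathbb{L}_{0}$ obeys detailed balance with respect to a
smooth positive density, and $\varepsilon=0$. Each run starts from an
independent draw of this density, restricted to $\mathcal{D}$. The record
contains only the times $T_{n}$.

(b) A free Brownian particle, $\mathbb{L}_{0}=\partial_{x}^{2}$, starts at the
origin of the interval $(-a,b)$, with $a/b$ irrational. The record contains
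$T_{n}$ and the side of each exit.

(c) A Brownian particle, $\mathbb{L}_{0}=\nabla^{2}$, moves in a ball of radius
$R$ in dimension $d\geq2$. It feels the harmonic force
$\varepsilon\mathbf{x}$, where $\varepsilon$ is any known real number, possibly
zero. It starts at a fixed point at distance $0<\rho<R$ from the center. The
record contains $T_{n}$ and the angle $\theta_{n}$ between the initial and exit
points.

A record is \textit{exchangeable} if all its runs end and its law is unchanged
by any finite permutation of the runs. Our central result is the following
(Appendixes A and B).

\textbf{Result 1.} \textit{In each of the arrangements (a), (b) and (c), the
law of the record determines the law of the process $\{\beta(t)\}_{t\geq0}$.
The environment is frozen if and only if the record is exchangeable.}

Thus the record fixes every multitime distribution of $\beta(t)$, even if the
environment fluctuates many times within a typical passage. No limit of small
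domains is involved. The second statement can be tested by reshuffling the
runs, without any knowledge of $p(\beta)$. Case (a) includes fluctuations of
the dissipative coefficient in any smooth potential, since the force is then
part of $\mathbb{L}_{0}$. In case (c) with $\varepsilon\neq0$, the two
operators in Eq.~(\ref{FP}) do not commute and Eq.~(\ref{epochs}) does not
hold.

\subsection*{Moments of the first passage time}

We return to a single passage. The operator $\mathbb{L}_{0}$ and the initial
condition in $\mathcal{D}$ are now arbitrary, and $\varepsilon=0$. The
following statements are proved in Appendix C.

\textbf{Result 2.} \textit{Let $\beta(t)$, $t\in\mathbb{R}$, be stationary. For
every $n\geq1$ with $\langle\beta^{n}\rangle<\infty$,}
\begin{equation}
\langle T^{n}\rangle\leq\langle\beta^{n}\rangle\langle\sigma^{n}\rangle.
\label{bound}
\end{equation}
\textit{Equality for one such $n$ holds if and only if the environment is
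frozen. If $\langle\beta\rangle<\infty$, the deficit
$\Delta=\langle\beta\rangle\langle\sigma\rangle-\langle T\rangle$ satisfies}
\begin{gather}
\Delta=\frac{1}{2}\left\langle\int_{0}^{T}
\frac{[\beta(t)-\beta(0)]^{2}}{\beta(t)\beta(0)}\,dt\right\rangle,
\label{deficit}\\
\langle|T-\beta(0)\sigma|\rangle\leq
\sqrt{2\Delta\langle\beta\rangle\langle\sigma\rangle}.  \label{stable}
\end{gather}
\textit{Moreover, there is a positive measure $\mu$ of mass
$\langle\beta\rangle$, depending only on the environment, such that}
\begin{equation}
\langle T\rangle=\int\mu(d\omega)\int_{0}^{\infty}S_{0}(v)\cos(\omega v)\,dv.
\label{spectral}
\end{equation}
\textit{It is concentrated at $\omega=0$ if and only if the environment is
frozen.}

Equation (\ref{BC}) is therefore the extreme case of a general inequality, and
it has a converse when the true moments of $\beta$ are used. In
Eq.~(\ref{stable}), $\beta(0)\sigma$ is the FPT that the same thermal
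trajectory would give in a frozen environment. Hence the error of
superstatistics in the mean FPT controls its error in the whole distribution.

\subsection*{External forcing}

Consider now a frozen environment and a general force. Let $\tau(z)$ be the
mean FPT for the operator $\mathbb{L}_{0}+z\mathbb{L}_{f}$. Rescaling time in
Eq.~(\ref{FP}) gives
\begin{equation}
\langle T\rangle_{\varepsilon}=\langle\beta\,\tau(\varepsilon\beta)\rangle.
\label{forced}
\end{equation}
The series of Ref.~\cite{budini} is the expansion of Eq.~(\ref{forced}) in
$\varepsilon$. It fixes $p(\beta)$ only when the moments exist and determine
the distribution. This excludes two of the three usual classes, because the
inverse Gamma law has infinite moments and the lognormal law is not determined
by its moments \cite{heyde}.

We call the force \textit{outward} if $\tau(z)\leq C/(1+z)$ for $z\geq0$, with
a constant $C$. It is enough that $\mathbf{F}$ be bounded and that
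$\mathbf{F}\cdot\nabla V\geq1$ on $\overline{\mathcal{D}}$ for a smooth
function $V$, as for a homogeneous force. Indeed, Dynkin's formula then gives
$(z-\max|\mathbb{L}_{0}^{\dagger}V|)\tau(z)\leq\max V-\min V$, and ellipticity
bounds $\tau$ on bounded sets of $z$.

\textbf{Result 3.} \textit{Let the environment be frozen, with $p(\beta)$
arbitrary. For an outward force, $\langle T\rangle_{\varepsilon}$ is finite for
all $\varepsilon>0$, and this function of $\varepsilon$ determines $p(\beta)$.
Without a force, the distribution of $T$ determines $p(\beta)$.}

The proof (Appendix D) adapts the classical Fourier argument for scale mixtures
\cite{teicher,belomestny} to kernels that are merely bounded.

\section{Brownian motion in symmetric domains}

For arrangement (c) the inversion can be written explicitly. Let
$Z_{l}(\theta)$ be the zonal harmonic of degree $l$ with $Z_{l}(0)=1$. It is
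$\cos l\theta$ for $d=2$ and the Legendre polynomial $P_{l}(\cos\theta)$ for
$d=3$. We give the first $n$ runs the weight
\begin{equation}
\mathcal{W}_{l,n}=e^{-\varepsilon lt_{n}}\prod_{i=1}^{n}
\left(\frac{R}{\rho}\right)^{l}Z_{l}(\theta_{i}),  \label{weight}
\end{equation}
which depends only on the record. Put $N=d+2l$ and
$m_{N}=(R^{2}-\rho^{2})/(2N)$. Given $0<v_{1}<\cdots<v_{k}$, choose integers
$n_{j}$ such that $n_{j}m_{N}\rightarrow v_{j}$ as $l\rightarrow\infty$. Then,
for every continuous $f$ of compact support,
\begin{multline}
\langle f(B(v_{1}),\ldots,B(v_{k}))\rangle\\
=\lim_{l\rightarrow\infty}
\langle\mathcal{W}_{l,n_{k}}\,f(t_{n_{1}},\ldots,t_{n_{k}})\rangle.
\label{inversion}
\end{multline}
Runs that never end contribute zero. The weight turns the particle into one
that diffuses in dimension $N$ (Appendix B). For large $N$ its runs are short
and almost deterministic, so that counting them measures the clock $A(t)$.

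Result 2 gives a test that needs only two mean values. Take a stationary
environment with $\langle\beta\rangle<\infty$, no force, and a uniform initial
condition in a domain of fixed shape and linear size $R$. Then
$S_{0}(v)=\sum_{j}c_{j}e^{-\lambda_{j}v/R^{2}}$, where $c_{j}\geq0$ and
$\lambda_{j}>0$ depend only on the shape. Equation (\ref{spectral}) becomes
\begin{equation}
\frac{\langle T\rangle}{R^{2}}=\sum_{j}c_{j}\int
\frac{\lambda_{j}\,\mu(d\omega)}{\lambda_{j}^{2}+\omega^{2}R^{4}}.
\label{sizes}
\end{equation}
The right side decreases strictly with $R$ unless $\mu$ is concentrated at
zero. Hence \textit{$\langle T\rangle/R^{2}$ takes the same value for two
different sizes if and only if the environment is frozen}. The test does not
require $\langle\beta\rangle$ to be known.

Finally, we take the example of Ref.~\cite{budini}: a frozen environment, a
constant radial force, and a ball of radius $R$ in dimension $d\geq1$. At the
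initial distance $\rho$, the Dynkin equation is
$z\tau^{\prime}+\rho^{1-d}(\rho^{d-1}\tau^{\prime})^{\prime}=-1$, where primes
are derivatives in $\rho$. The solution that vanishes at $R$ and has zero slope
at the center is
\begin{equation}
\tau(z)=\int_{\rho}^{R}r\,dr\int_{0}^{1}w^{d-1}e^{-zr(1-w)}dw.  \label{tau}
\end{equation}
It is bounded by both $R^{2}$ and $R/z$, so the force is outward. We insert it
in Eq.~(\ref{forced}) and integrate over $\varepsilon$ first. For
$0<\mathrm{Re}\,q<1$ and $\langle\beta^{1-\mathrm{Re}\,q}\rangle<\infty$, this
gives
\begin{multline}
\langle\beta^{1-q}\rangle=
\frac{(2-q)\,\Gamma(d+1-q)\sin\pi q}{\pi\,\Gamma(d)\,(R^{2-q}-\rho^{2-q})}\\
\times\int_{0}^{\infty}\varepsilon^{q-1}\langle T\rangle_{\varepsilon}\,
d\varepsilon.  \label{mellin}
\end{multline}
An inverse Mellin transform yields $p(\beta)$ for all three usual classes. In
contrast, the power series in $\varepsilon$ diverges for every
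$\varepsilon\neq0$ when $\ln\beta$ is a standard Gaussian, because
$\langle\beta^{n}\rangle=e^{n^{2}/2}$ outgrows the factorials produced by
Eq.~(\ref{tau}). For this $p(\beta)$, the densities
$p(\beta)[1+\eta\sin(2\pi\ln\beta)]$ with $|\eta|\leq1$ share all their integer
moments \cite{heyde}. Neither Eq.~(\ref{BC}) with integer $n$ nor the series
can tell them apart, whereas Eq.~(\ref{mellin}) does.

\section{Summary and Conclusions}

We have shown that successive passages in one fixed domain determine the
complete law of a fluctuating environment, whatever its time scales. In the
three arrangements considered, superstatistics is equivalent to exchangeability
of the passages. For arbitrary operators and stationary environments, the
moment relations of Ref.~\cite{budini} are sharp upper bounds, and the deficit
in the mean FPT bounds the error of the superstatistical distribution. For
frozen environments, conditions on the moments of $\beta$ are unnecessary.

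These results have limits. Result 1 concerns exact distributions, and we have
not estimated how much data a reconstruction needs. The weights in
Eq.~(\ref{weight}) grow quickly with $l$, so Eq.~(\ref{inversion}) should not
be regarded as an efficient estimator. The environment is taken to be uniform
over the domain and unaffected by the particle. We also leave open whether
Result 1 holds for other external forces, or for times alone with a fixed
initial point. In the latter case our method fails, for a reason given in
Appendix A.

\appendix

\section{Proof of Result 1 without a force}

\subsection{Reduction to a completeness property}

For $v=(v_{1},\ldots,v_{k})$, let $\delta B(v)$ be the vector of increments of
$B$ over consecutive intervals of lengths $v_{1},\ldots,v_{k}$, starting at
zero. For a bounded continuous $f$, the function
$h_{f}(v)=\langle f(\delta B(v))\rangle$ is bounded and continuous.

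Group the first runs into $k$ consecutive blocks, and evaluate $f$ on the total
durations of the blocks. By Eq.~(\ref{epochs}), the average is
\begin{equation}
\int h_{f}(v)\,w_{1}(v_{1})\cdots w_{k}(v_{k})\,d^{k}v.  \label{blocks}
\end{equation}
In case (a), $w_{j}$ is the convolution power $g^{\ast n_{j}}$, where $n_{j}$
is the number of runs in block $j$. In case (b), we restrict the average to a
prescribed sequence of exit sides. Then $w_{j}$ is a convolution product of the
densities $g_{+}$ and $g_{-}$ for exit at $b$ and at $-a$.

Let $\mathcal{A}$ be the closed linear span of these convolution products in
$L^{1}(0,\infty)$. It is closed under convolution, and the law of the record
fixes the integral (\ref{blocks}) for all $w_{j}\in\mathcal{A}$. We show below
that $\mathcal{A}=L^{1}$. Products $w_{1}(v_{1})\cdots w_{k}(v_{k})$ then span
a dense subspace of $L^{1}((0,\infty)^{k})$, so every $h_{f}$ is determined.
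This fixes the law of the continuous process $B$, hence that of its inverse
$A$, and hence that of the right derivative $1/\beta(t)$ of $A$.

By the Hahn-Banach theorem, it suffices to prove that a bounded function $h$
with $\int hw=0$ for all $w\in\mathcal{A}$ vanishes almost everywhere. This can
fail. Let $\varphi(s)=\langle e^{-s\sigma}\rangle$. If
$\varphi(s)=\varphi(s^{\prime})$ at two points of the right half-plane, then
$e^{-sv}-e^{-s^{\prime}v}$ is orthogonal to every $g^{\ast n}$. This is the
aliasing mechanism of Ref.~\cite{shapiro}. It occurs for a particle started at
the center of $(-1,1)$, where $\varphi=1/\cosh\sqrt{s}$.

\subsection{Equilibrium initial condition}

In case (a), $\mathbb{L}_{0}^{\dagger}$ is self-adjoint with respect to the
initial density. Expanding the constant function in its Dirichlet
eigenfunctions gives
\begin{equation}
\varphi(s)=\sum_{j}\frac{c_{j}\lambda_{j}}{\lambda_{j}+s},\qquad
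c_{j}\geq0,\quad\sum_{j}c_{j}=1,  \label{stieltjes}
\end{equation}
with $\lambda_{j}\geq\lambda_{1}>0$. We work in the closed half-plane
$\Pi=\{\mathrm{Re}\,s\geq-\lambda_{1}/2\}$, where every $\lambda_{j}+s$ has a
positive real part.

\textit{Size of $\varphi$.} For a given $s\in\Pi$, all terms of
Eq.~(\ref{stieltjes}) lie in one quadrant. Moreover,
$\lambda_{j}\leq2|\lambda_{j}+s|$ and $|s|\leq3|\lambda_{j}+s|$. Therefore
\begin{equation}
\frac{\lambda_{1}}{\sqrt{2}\,(\lambda_{1}+|s|)}\leq|\varphi(s)|
\leq5\varphi(|s|).  \label{size}
\end{equation}
A trajectory that exits before a small time $v$ either starts within $v^{1/4}$
of the frontier or travels at least that distance. The first event has
probability $O(v^{1/4})$. The second has probability $O(v^{1/2})$ by Doob's
inequality, since the coefficients are bounded. Hence
$\mathrm{Prob}(\sigma\leq v)\leq Cv^{1/4}$, and
$|\varphi(s)|\leq C^{\prime}(1+|s|)^{-1/4}$ on $\Pi$. In particular,
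$\varphi^{3}$ is square integrable on the line $\partial\Pi$.

\textit{Injectivity.} We use the known univalence of Stieltjes transforms
\cite{thale}, whose proof is short. One has
\begin{equation}
\varphi(s)-\varphi(s^{\prime})=(s^{\prime}-s)\sum_{j}
\frac{c_{j}\lambda_{j}}{(\lambda_{j}+s)(\lambda_{j}+s^{\prime})}.
\end{equation}
If $\mathrm{Im}\,s$ and $\mathrm{Im}\,s^{\prime}$ are both positive or both
negative, all nonzero terms of the sum have imaginary parts of the same strict
sign. Otherwise they all have positive real parts. The sum therefore never
vanishes.

Setting $\varphi(\infty)=0$, it follows that $\varphi$ maps
$\Pi\cup\{\infty\}$ homeomorphically onto a closed Jordan region $\mathcal{K}$.
Its inverse is analytic in the interior of $\mathcal{K}$.

\textit{Approximation.} Fix $\kappa>\lambda_{1}$ and let
$G(s)=(s+\kappa)^{-4}\varphi(s)^{-3}$. This function is analytic on $\Pi$ and,
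by Eq.~(\ref{size}), tends to zero at infinity. Mergelyan's theorem states that
on a compact set with connected complement, any continuous function that is
analytic in the interior is a uniform limit of polynomials \cite{rudinRC}.
Applied to $G\circ\varphi^{-1}$ on $\mathcal{K}$, it gives polynomials
$\mathcal{P}_{n}$ with
$\sup_{\Pi}|G-\mathcal{P}_{n}(\varphi)|\rightarrow0$.

Now $\varphi^{3}\mathcal{P}_{n}(\varphi)$ is the Laplace transform of a finite
combination $u_{n}$ of convolution powers of $g$. The difference
$e_{n}(v)=v^{3}e^{-\kappa v}/6-u_{n}(v)$ has the transform
$\varphi^{3}[G-\mathcal{P}_{n}(\varphi)]$, which tends to zero in
$L^{2}(\partial\Pi)$. By Plancherel's theorem,
$e^{\lambda_{1}v/2}e_{n}\rightarrow0$ in $L^{2}(0,\infty)$. The Schwarz
inequality then gives $e_{n}\rightarrow0$ in $L^{1}$.

Thus $v^{3}e^{-\kappa v}\in\mathcal{A}$ for every $\kappa>\lambda_{1}$. If $h$
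is orthogonal to $\mathcal{A}$, the Laplace transform of $v^{3}h(v)$ vanishes
for all these $\kappa$, and so $h=0$.

\subsection{Fixed initial point in an interval}

In case (b), let $\varphi_{\pm}$ be the transforms of $g_{\pm}$. Stopping the
martingales $\exp(\pm\sqrt{s}\,x-sv)$ at the exit gives
\begin{equation}
\begin{split}
e^{-b\sqrt{s}}&=\varphi_{+}+\varphi_{-}\,e^{-(a+b)\sqrt{s}},\\
e^{-a\sqrt{s}}&=\varphi_{-}+\varphi_{+}\,e^{-(a+b)\sqrt{s}}.
\end{split}
\label{sides}
\end{equation}
The function $e^{-c\sqrt{s}}$ is the transform of the probability density
$\ell_{c}(v)=c(4\pi v^{3})^{-1/2}e^{-c^{2}/4v}$. Multiplying the two
identities, we see that $\ell_{a+b}$ is a fixed point of the map
\begin{equation}
w\mapsto(g_{+}+g_{-}\ast w)\ast(g_{-}+g_{+}\ast w).
\end{equation}
Its iterates from $w=0$ belong to $\mathcal{A}$, increase, and stay below
$\ell_{a+b}$. Let $p_{\pm}>0$ be the exit probabilities, with $p_{+}+p_{-}=1$.
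The mass $z$ of the limit obeys
\begin{equation}
z=(p_{+}+p_{-}z)(p_{-}+p_{+}z)=z+p_{+}p_{-}(1-z)^{2}.
\end{equation}
Hence $z=1$, and the iterates converge to $\ell_{a+b}$ in $L^{1}$. By
Eq.~(\ref{sides}), $\mathcal{A}$ contains $\ell_{a}$ and $\ell_{b}$. It
therefore contains $\ell_{ia+jb}$ for all integers $i,j\geq1$.

Let $h$ be bounded and orthogonal to $\mathcal{A}$. The function
\begin{equation}
I(y)=\int_{0}^{\infty}h(v)\,v^{-3/2}e^{-y/4v}\,dv
\end{equation}
is bounded and analytic for $\mathrm{Re}\,y>1$, and it vanishes at the points
$(ia+jb)^{2}$. These points are distinct because $a/b$ is irrational, and the
sum of their reciprocals diverges. This violates the Blaschke condition, which
the zeros of any nonzero bounded analytic function satisfy \cite{rudinRC}.
Hence $I=0$. Since $I$ is a Laplace transform in the variable $1/4v$, we
conclude that $h=0$.

\subsection{Exchangeability}

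In a frozen environment the runs are independent and identically distributed
given $\beta$. The record is then exchangeable in all three arrangements.

Conversely, suppose that the record is exchangeable in case (a) or (b). We may
then permute the blocks in Eq.~(\ref{blocks}). Thus $h_{f}$ has the same
integrals as the function obtained by laying the $k$ intervals in a permuted
order. By completeness and continuity, the two functions coincide. Taking
$v_{1}=\cdots=v_{k}$, we find that the increments of $B$ over equal consecutive
intervals are exchangeable.

A continuous increasing process with this property is linear
\cite{kallenbergSym}. To see it, fix $v$ and a rational $0<r<1$. Split $[0,v]$
into $k$ equal parts with $rk$ an integer, and let $\xi_{i}$ be the increments.
Given their unordered values, $B(rv)$ is the sum of a sample drawn without
replacement. Its conditional mean is $rB(v)$, and its conditional variance is
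at most $\sum_{i}\xi_{i}^{2}\leq B(v)\max_{i}\xi_{i}$. This bound tends to zero
as $k\rightarrow\infty$, by continuity of $B$. Chebyshev's inequality gives
$B(rv)=rB(v)$ almost surely. Hence $B$ is linear, and the environment is
frozen.

\section{Proof of Result 1 for harmonic forces}

We prove Eq.~(\ref{inversion}) for a fixed realization of the environment and
average at the end.

\subsection{Change of dimension}

Let $\theta$ be the angle between $\mathbf{y}$ and the initial point. The
function $H(\mathbf{y})=(|\mathbf{y}|/\rho)^{l}Z_{l}(\theta)$ is a harmonic
polynomial, equal to one at the initial point. For a radial function $w(r)$,
\begin{equation}
\nabla^{2}(Hw)=H\left(w^{\prime\prime}+\frac{N-1}{r}w^{\prime}\right),
\qquad N=d+2l.
\end{equation}
Hence the $d$-dimensional heat semigroup maps $Hw$ to $H$ times the
$N$-dimensional evolution of $w$. This classical relation underlies the joint
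law of exit time and exit point of a sphere \cite{wendel}.

Let $\mathbf{W}$ be a Brownian motion with generator $\nabla^{2}$, started at
distance $\rho$ from the origin. Denote its averages in the two dimensions by
$\mathrm{E}_{d}$ and $\mathrm{E}_{N}$. By the Markov property,
\begin{equation}
\mathrm{E}_{d}[H(\mathbf{W}_{u})\,G]=\mathrm{E}_{N}[G]  \label{dimension}
\end{equation}
for each bounded functional $G$ of the radial path up to time $u$. Since
$H(\mathbf{W})$ is a martingale, $u$ may be replaced by any bounded stopping
time of the radial path.

In either dimension, a run that starts at time $t_{0}$ can be represented as
\begin{equation}
\mathbf{X}_{t}=e^{\varepsilon(t-t_{0})}\mathbf{W}_{u(t)},\qquad
u(t)=\int_{t_{0}}^{t}\frac{e^{-2\varepsilon(t^{\prime}-t_{0})}}
{\beta(t^{\prime})}\,dt^{\prime}.
\end{equation}
Its end is a stopping time of the radial path of $\mathbf{W}$. At that instant,
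$H(\mathbf{W})=e^{-\varepsilon lT}(R/\rho)^{l}Z_{l}(\theta)$, which is the
factor that the run contributes to Eq.~(\ref{weight}).

The compact support of $f$ confines all runs to a bounded time interval. On
this interval the weight is bounded and Eq.~(\ref{dimension}) applies to each
run. Using it successively, we obtain
\begin{equation}
\mathrm{E}_{d}[\mathcal{W}_{l,n_{k}}f(t_{n_{1}},\ldots,t_{n_{k}})]
=\mathrm{E}_{N}[f(t_{n_{1}},\ldots,t_{n_{k}})].  \label{reweight}
\end{equation}

\subsection{Large dimension}

In dimension $N$, let $K(t)$ be the number of runs completed by time $t$. We
apply It\^o's formula to $|\mathbf{X}|^{2}$ and add the contributions of the
runs,
\begin{multline}
(R^{2}-\rho^{2})K(t)+|\mathbf{X}_{t}|^{2}-\rho^{2}\\
=2NA(t)+2\varepsilon\int_{0}^{t}|\mathbf{X}_{t^{\prime}}|^{2}dt^{\prime}+M_{t}.
\end{multline}
The martingale $M_{t}$ has quadratic variation at most $8R^{2}A(t)$. Stopped at
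the end of the $n$th run, this identity also shows that $K(t)$ is finite.
Dividing by $2N$ gives
\begin{equation}
|m_{N}K(t)-A(t)|\leq\frac{R^{2}(1+2|\varepsilon|t)+|M_{t}|}{2N}.
\end{equation}
Since $\mathrm{E}_{N}[M_{t}^{2}]\leq8R^{2}A(t)$ uniformly in $N$, we have
$m_{N}K(t)\rightarrow A(t)$ in probability for each $t$.

The events $t_{n}\leq t$ and $K(t)\geq n$ coincide, and $A$ is continuous and
strictly increasing. Therefore $t_{n_{j}}\rightarrow B(v_{j})$ in probability,
and the right side of Eq.~(\ref{reweight}) tends to
$f(B(v_{1}),\ldots,B(v_{k}))$. It is bounded by $\sup|f|$, so we may average
over the environment. This proves Eq.~(\ref{inversion}), which determines the
law of $B$ and thus that of $\beta(t)$.

The weight (\ref{weight}) is a symmetric function of the runs. If the record is
exchangeable, Eq.~(\ref{inversion}) with $v_{j}=jv_{1}$ and $n_{j}=jn_{1}$
shows that $B$ has exchangeable increments. The last paragraph of Appendix A
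then implies that the environment is frozen.

\section{Proof of Result 2}

\subsection{Stationarity in the internal time}

We use the invariant measure of a time-changed flow \cite{totoki}. Related
convexity comparisons with a frozen rate are known in queueing theory
\cite{rolski}.

Extend Eq.~(\ref{clock}) to negative times. By the ergodic theorem,
$A(\pm\infty)=\pm\infty$, so $B$ is defined on the whole line. Let $U_{t}$
shift the environment by a time $t$. The shifts $\tilde{U}_{v}=U_{B(v)}$ form a
group. For a functional $G\geq0$ of the environment, define
\begin{equation}
\langle G\rangle_{Q}=\langle G/\beta(0)\rangle.
\end{equation}
The measure $Q$ may be infinite, and it has the same null sets as the original
one.

We check that $Q$ is invariant under $\tilde{U}_{v}$. The map
$\gamma(t)=B(A(t)+v)$ preserves the measure $dt/\beta(t)$, and
$\gamma^{-1}(t)=t+B(-v)\circ U_{t}$. Let $\chi$ be a probability density on the
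line. Using stationarity, then the substitution $t\rightarrow\gamma^{-1}(t)$,
and then stationarity again, we get
\begin{align}
\langle G\circ\tilde{U}_{v}\rangle_{Q}
&=\left\langle\int\frac{dt}{\beta(t)}\,\chi(t)\,G\circ U_{\gamma(t)}
\right\rangle\notag\\
&=\left\langle\int\frac{dt}{\beta(t)}\,\chi(\gamma^{-1}(t))\,G\circ U_{t}
\right\rangle\notag\\
&=\int dt\,\langle\chi(t+B(-v))\,G\rangle_{Q}=\langle G\rangle_{Q}.
\end{align}
Thus $\tilde{\beta}_{v}=\beta(B(v))$ is stationary under $Q$. We also have
\begin{equation}
B(v)=\int_{0}^{v}\tilde{\beta}_{u}\,du,\qquad
\langle G\rangle=\langle\tilde{\beta}_{0}G\rangle_{Q},  \label{palm}
\end{equation}
and hence
$\langle\tilde{\beta}_{v}^{\,n+1}\rangle_{Q}=\langle\beta^{n}\rangle$.

\subsection{Moment bounds}

By Young's inequality, the function
$J_{n}(x,y)=(x^{n+1}+ny^{n+1})/(n+1)-xy^{n}$ is nonnegative for $x,y\geq0$, and
it vanishes only for $x=y$. Jensen's inequality and Eq.~(\ref{palm}) give
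\begin{align}
\langle B(v)^{n}\rangle
&\leq v^{n-1}\int_{0}^{v}
\langle\tilde{\beta}_{0}\tilde{\beta}_{u}^{\,n}\rangle_{Q}\,du\notag\\
&=v^{n}\langle\beta^{n}\rangle-v^{n-1}\int_{0}^{v}
\langle J_{n}(\tilde{\beta}_{0},\tilde{\beta}_{u})\rangle_{Q}\,du.
\label{young}
\end{align}
Averaging over $v=\sigma$ proves Eq.~(\ref{bound}).

If equality holds, then $\tilde{\beta}_{u}=\tilde{\beta}_{0}$ almost surely for
almost every $u$ in some interval $(0,v_{0})$. By invariance of $Q$, the set of
all $u$ with this property is an additive group. It is therefore the whole
line. Equation (\ref{palm}) and Fubini's theorem then give $B(v)=\beta(0)v$, so
the environment is frozen. The opposite implication is Eq.~(\ref{BC}).

\subsection{Mean first passage time}

For $n=1$, Eq.~(\ref{young}) is an equality and $J_{1}=(x-y)^{2}/2$. Hence
\begin{equation}
\Delta=\frac{1}{2}\int_{0}^{\infty}S_{0}(v)
\langle(\tilde{\beta}_{v}-\tilde{\beta}_{0})^{2}\rangle_{Q}\,dv.
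\label{deficitQ}
\end{equation}
Returning to physical time, with $dv=dt/\beta(t)$, gives Eq.~(\ref{deficit}).
Likewise,
\begin{equation}
\langle|T-\beta(0)\sigma|\rangle\leq\int_{0}^{\infty}S_{0}(v)
\langle\tilde{\beta}_{0}|\tilde{\beta}_{v}-\tilde{\beta}_{0}|\rangle_{Q}\,dv.
\end{equation}
The Schwarz inequality for the measure $S_{0}(v)\,dv\,dQ$, together with
Eq.~(\ref{deficitQ}), gives Eq.~(\ref{stable}).

Finally, Eq.~(\ref{palm}) gives
$\langle T\rangle=\int_{0}^{\infty}S_{0}(v)c(v)\,dv$, where
$c(v)=\langle\tilde{\beta}_{0}\tilde{\beta}_{v}\rangle_{Q}$. This function is
even and positive definite, with $c(v)\leq c(0)=\langle\beta\rangle$. Right
continuity of the paths and Fatou's lemma show that it is continuous at zero.
By Bochner's theorem, $c(v)=\int\cos(\omega v)\mu(d\omega)$, which proves
Eq.~(\ref{spectral}). If $\mu$ is concentrated at zero, then $c$ is constant,
$\Delta=0$, and the environment is frozen. Conversely, a frozen environment has
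a constant $c$.

\section{Proof of Result 3}

In both parts of Result 3, the data have the form
$\langle\Phi(\varepsilon\beta)\rangle$ for $\varepsilon>0$. With a force,
$\Phi(z)=z\tau(z)$ and the average is
$\varepsilon\langle T\rangle_{\varepsilon}$. Without it,
$\Phi(z)=S_{0}(1/z)$ and the average is $\mathrm{Prob}(T>1/\varepsilon)$. In
both cases $\Phi$ is positive on an interval, and
$0\leq\Phi(z)\leq C\min(z,1)$. This follows from the outward condition in the
first case and from Markov's inequality in the second. In particular,
$\langle T\rangle_{\varepsilon}\leq C/\varepsilon$.

Let $\Psi(y)=\Phi(e^{y})$. The function $\int e^{-sy}\Psi(y)\,dy$ is analytic
and not identically zero in the strip $0<\mathrm{Re}\,s<1$. It is
$O(1/\mathrm{Re}\,s)$ near the imaginary axis. Its boundary value on that axis,
in the sense of distributions, is the Fourier transform $\hat{\Psi}$. An
analytic function of such growth vanishes identically if its boundary value
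vanishes on an interval \cite{hormander}. The support of $\hat{\Psi}$ is
therefore the whole line.

Suppose that two distributions of $\beta$ give the same data. Let $\nu$ be the
difference of the corresponding laws of $-\ln\beta$, so that $\nu\ast\Psi=0$.
Convolving $\nu$ with a Gaussian gives a function $k\in L^{1}$ with
$k\ast\Psi=0$. Wiener's theorem states that, for bounded $\Psi$, this forces
$\hat{k}$ to vanish on the support of $\hat{\Psi}$ \cite{rudinFA}. Hence
$\hat{\nu}=0$ everywhere, and the two distributions coincide.

\end{document}
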